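\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Tm{T_{\max}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\title{\uppercase{A sharp criterion for finite time blow-up in the fully parabolic Keller--Segel system with sublinear signal production}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann problem for the fully parabolic chemotaxis system
\begin{equation}\tag{$\star$}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\\
\tau v_t=\Delta v-v+f(u)
\end{cases}
\end{equation}
with $\tau>0$ in dimensions $d\ge3$. Solutions are known to be bounded if $f$ grows at most like $u^\alpha$ with $\alpha<2/d$. Blow-up, however, has been available only for linear production, where the system has a Lyapunov functional. We prove that $2/d$ is the exact threshold and decide the borderline case. If $f(u)=u^\alpha$ with $2/d<\alpha<\min\{1,6/(d+2)\}$, then every radial solution in a ball whose initial density is sufficiently concentrated blows up in finite time, however small its mass. If $f(u)\le K(1+u^{2/d})$, then every solution in every smooth bounded domain is global and bounded, however large its mass. In particular, all sublinear powers are classified for $d=3,4$. Both results rest on comparison arguments for mass functions.
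\end{abstract}

\noindent{\small 2020 \textit{Mathematics Subject Classification}. Primary 35B44; Secondary 35B51, 35K51, 92C17.\\
\textit{Key words and phrases}. chemotaxis, nonlinear production, blow-up, critical exponent, comparison principles}

\tableofcontents

\section{Introduction}

\subsection{Background of the model}

Many cells secrete a chemical and move up its gradient. Keller and Segel \cite{KS} proposed this feedback as an explanation of aggregation. In the simplest form of their model, secretion is proportional to the cell density. If instead each cell secretes less in a crowded environment, one arrives at the problem
\begin{equation}\label{p}\tag{P}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)&\text{in }\Omega\times(0,\infty),\\
\tau v_t=\Delta v-v+f(u)&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
(u,v)(\cdot,0)=(u_0,v_0)&\text{in }\Omega.
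\end{cases}
\end{equation}
Here $u$ is the cell density, $v$ is the signal, $\tau>0$, and $\Omega\subset\R^d$ is a smooth bounded domain. The prototype is $f(u)=u^\alpha$ with $0<\alpha<1$.

\subsection{Blow-up under linear production}

For $f(u)=u$ and $d=2$, solutions of small mass are bounded \cite{NSY}, while solutions of large mass can blow up \cite{HV}. For $d\ge3$, Winkler \cite{W13} obtained radial solutions of any mass which blow up in finite time. His method estimates the Lyapunov functional
\[
\int_\Omega\Big(u\log u-uv+\frac12|\nabla v|^2+\frac12v^2\Big)dx
\]
by a sublinear power of its dissipation. Recent developments include quasilinear systems \cite{CF}, indirect production \cite{MLL25,MLL26}, and a criterion in terms of stationary energies \cite{LZ}. All of them depend on an energy identity, and no such identity is known for \eqref{p} with $f(u)=u^\alpha$, $\alpha\neq1$.

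\subsection{Parabolic-elliptic model with nonlinear production}

More is known if the second equation of \eqref{p} is replaced by
\begin{equation}\label{JL}
0=\Delta v-\frac1{|\Omega|}\int_\Omega f(u)\,dx+f(u).
\end{equation}
As in \cite{JL}, the radial problem then becomes a scalar equation for the mass function. Using this, Winkler \cite{W18} showed that for $f(u)=u^\alpha$ blow-up occurs if $\alpha>2/d$ and does not occur if $\alpha<2/d$. His theorem leaves out the exponent $\alpha=2/d$.

\subsection{Statement of the problem}

For \eqref{p} with $\tau=1$, Liu and Tao \cite{LT} proved global boundedness when $0\le f(u)\le Ku^\alpha$ with $\alpha<2/d$. Fuest \cite{F} gave pointwise estimates for radial solutions near a possible singularity. To our knowledge, for $d\ge3$ and $2/d\le\alpha<1$ it has not been decided whether a singularity can form. We address two questions.
\begin{enumerate}
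\item[(a)] Is the exponent $2/d$ optimal for the fully parabolic system?
\item[(b)] At $\alpha=2/d$ the mass is invariant under the natural scaling. Is there a critical mass, as there is for $d=2$?
\end{enumerate}
Without the term $-v$, the equations with $f(u)=u^\alpha$ have, away from the origin, the singular stationary solution
\[
u_C=\Big(\frac{2(d-2)}{\alpha|x|^2}\Big)^{1/\alpha},\qquad v_C=-\frac2\alpha\log|x|.
\]
The function $u_C$ is locally integrable precisely when $\alpha>2/d$. We shall see that the dynamics change at the same point, so that the answer to (a) is yes and the answer to (b) is no.

\subsection{Notation}

We always assume that $f\ge0$ is locally H\"older continuous on $[0,\infty)$ and of class $C^1$ on $(0,\infty)$, and that
\begin{equation}\label{data}
u_0\in C(\overline\Omega),\quad u_0>0\text{ in }\overline\Omega,\qquad 0\le v_0\in W^{1,\infty}(\Omega).
\end{equation}
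We write $\Tm$ for the maximal existence time of the classical solution, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $B_r$ for the ball of radius $r$ about the origin, and $\sigma_d=|\partial B_1|$. The size of the data is measured by a number $M$ such that
\begin{equation}\label{M}
\|u_0\|_1\le M,\qquad \|v_0\|_\infty\le M.
\end{equation}
For radial solutions we put $r=|x|$ and use the mass function
\[
X(r,t):=\int_0^r\rho^{d-1}u(\rho,t)\,d\rho ,
\]
which we also regard as a function on $\Omega$. Without symmetry we use, for $0\le s\le|\Omega|$,
\[
U(s,t):=\sup_{|E|=s}\int_Eu(x,t)\,dx,\qquad V(s,t):=\sup_{|E|=s}\int_E(-\Delta v)_+(x,t)\,dx .
\]
Thus $U(s,t)=\int_0^su^*(s',t)\,ds'$, where $u^*$ is the decreasing rearrangement of $u$. In particular, $U$ is increasing and concave in $s$.

\subsection{Main results}

We begin with finite time blow-up.

\begin{theorem}[Finite time blow-up]\label{th:1}
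Let $d\ge3$, $\tau>0$, $\Omega=B_L$ and
\begin{equation}\label{range}
\frac2d<\alpha<\min\Big\{1,\frac6{d+2}\Big\}.
\end{equation}
Assume that there are $k,K>0$ with
\begin{equation}\label{f1}
k\xi^\alpha-K\le f(\xi)\le K(1+\xi^\alpha)\quad\text{for all }\xi\ge0 .
\end{equation}
Then for all $0<m<M$ and $T>0$ there is $\rho\in(0,L)$ with the following property. If radial data satisfy \eqref{data}, \eqref{M} and
\[
\int_{B_\rho}u_0\,dx\ge m,
\]
then $\Tm\le T$ and $\limsup_{t\to\Tm}\|u(t)\|_\infty=\infty$.
\end{theorem}

\begin{remark}
No condition is placed on the shape of $v_0$, and $u_0$ need not be monotone. Any radial datum can be turned into a blow-up datum by moving an arbitrarily small part of its mass close to the origin. Hence the blow-up data contain an open and dense subset of the radial data \eqref{data} in the topology of $L^1\times L^\infty$.
\end{remark}

The next result treats the borderline exponent and requires no symmetry.

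\begin{theorem}[Absence of a critical mass]\label{th:2}
Let $d\ge3$, $\tau>0$, let $\Omega$ be a smooth bounded domain, and assume
\begin{equation}\label{f2}
f(\xi)\le K(1+\xi^{2/d})\quad\text{for all }\xi\ge0 .
\end{equation}
For every $M>0$ there is $C=C(\Omega,\tau,K,M)$ such that all data satisfying \eqref{data} and \eqref{M} give $\Tm=\infty$ and
\[
\|u(t)\|_\infty\le C(1+t^{-d/2})\quad\text{for all }t>0 .
\]
In particular, every solution is bounded.
\end{theorem}

\begin{remark}
The statement is false for $d=2$ by \cite{HV}. The proof also applies to \eqref{JL}, and so decides the exponent omitted in \cite{W18} when $d\ge3$; see Remark~\ref{rem:ell}.
\end{remark}

Together, the two theorems give the following classification.

\begin{theorem}\label{th:3}
Let $d\ge3$ and $\tau>0$.
\begin{enumerate}
\item[\rm(i)] Let $\Omega$ be a ball and $\alpha>0$. The growth condition $f(\xi)\le K(1+\xi^\alpha)$ guarantees global existence for all data \eqref{data} if and only if $\alpha\le2/d$.
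\item[\rm(ii)] Let $d\in\{3,4\}$, let $\Omega$ be a ball, and let $f(\xi)=\xi^\alpha$ with $0<\alpha<1$. If $\alpha\le2/d$, all solutions are global and bounded. If $\alpha>2/d$, finite time blow-up occurs at every positive mass.
\item[\rm(iii)] Let $f(\xi)=\xi^\alpha$ with $2/d<\alpha<1$. Then finite time blow-up occurs in a bounded convex domain of $\R^d$, which is a ball or the product of a ball and a cube.
\end{enumerate}
\end{theorem}

\begin{remark}
Our method does not decide whether the pure power $f(\xi)=\xi^\alpha$ produces blow-up \emph{in a ball} when $d\ge5$ and $6/(d+2)\le\alpha<1$. Nor does it treat pure powers with $\alpha>1$.
\end{remark}

\subsection{Strategy and plan of the paper}

Our starting point is the work of Soga \cite{S} on a system with indirect production which cannot be reduced to one equation. There the mass functions of the density and of the intermediate signal are compared with barriers simultaneously. Barriers which become singular in finite time give blow-up, and a first touching argument gives global bounds. Comparison for such a pair was also used in \cite{TW}, and the touching argument with power barriers goes back to \cite{BKP}.

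For \eqref{p} the corresponding pair is not cooperative. Indeed, the mass function $-r^{d-1}v_r$ of $-\Delta v$ is driven by $-r^{d-1}(f(u))_r$, which is not monotone in $X$. We get around this in two ways.

For blow-up, we compare the single combination $v+\Lambda(t)X$ with a barrier. The comparison is carried out through an exponential integral, whose exponent is chosen so that the chemotactic term cancels. Tuning a weight in this way is familiar from boundedness proofs such as \cite{W10b}. The outcome is that at each radius either the signal is large or the enclosed mass is large. The signal can be large only near the origin, so letting $\Lambda(t)\to\infty$ in finite time forces blow-up.

For global existence, we look backward in time from the first point at which $U$ touches a barrier proportional to $s^\theta$. If $\theta$ is small, $U$ must be almost constant in a large neighbourhood of that point. Since $f$ is sublinear, $V$ is then small there, which makes touching impossible.

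Section~\ref{s:cp} contains the two comparison principles. Section~\ref{s:loc} collects local existence and estimates for the signal. Theorem~\ref{th:1} is proved in Section~\ref{s:th1}. Section~\ref{s:mass} carries out the touching argument, and Section~\ref{s:th2} completes the remaining proofs.

\section{Comparison principles}\label{s:cp}

In this section $(u,v)$ is a classical solution of \eqref{p} on $[0,\Tm)$ with $u>0$ and $v\ge0$. The first lemma is an integral form of comparison for the sum of the signal and a multiple of the mass function.

\begin{lemma}\label{CP1}
Let $d\ge3$, $\Omega=B_L$, let $(u,v)$ be radial, and put $a:=\tau/(1+\tau)$. Let $\Lambda>0$ and $\mu$ be $C^1$ functions of $t$. Let $z$ be a radial $C^1$ function of $(x,t)$ with $z(\cdot,t)\in W^{2,\infty}(\Omega)$ and $z_r(L,t)=0$. Set
\[
W:=v-z+\Lambda(X-\mu),\qquad P:=\Lambda X_r=\Lambda r^{d-1}u .
\]
Then
\begin{equation}\label{CP1:ineq}
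\frac d{dt}\int_\Omega e^{-aW}dx\le-a\int_\Omega e^{-aW}(G_1+G_2)\,dx,
\end{equation}
where
\begin{align*}
G_1&:=aP^2+\frac1\tau f(u)-\Big(z_r+\frac{2(d-1)}r\Big)P,\\
G_2&:=\frac1\tau(\Delta z-v)-z_t+\Lambda'(X-\mu)-\Lambda\mu' .
\end{align*}
\end{lemma}

\begin{proof}
Integration of the first equation of \eqref{p} gives
\[
X_t=r^{d-1}(u_r-uv_r)=\Delta X-\Big(v_r+\frac{2(d-1)}r\Big)X_r .
\]
With $w:=v-z$ we therefore have
\begin{equation}\label{Wt}
W_t=\Delta\Big(\frac w\tau+\Lambda X\Big)-Pw_r-aP^2+G_1+G_2 .
\end{equation}
On $\partial\Omega$ we have $w_r=0$ and $P\ge0$. Since $W_r=w_r+P$ and $a(1+1/\tau)=1$, integration by parts yields
\begin{align*}
\int_\Omega e^{-aW}\Delta\Big(\frac w\tau+\Lambda X\Big)dx
&\ge a\int_\Omega e^{-aW}(w_r+P)\Big(\frac{w_r}\tau+P\Big)dx\\
&=\int_\Omega e^{-aW}\Big(\frac a\tau w_r^2+Pw_r+aP^2\Big)dx .
\end{align*}
Multiplying \eqref{Wt} by $-ae^{-aW}$ and integrating, we obtain \eqref{CP1:ineq}.
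\end{proof}

The second lemma belongs to the symmetrization method of Talenti \cite{T}, which D\'iaz and Nagai \cite{DN} applied to chemotaxis. We include a proof of the version that we need.

\begin{lemma}\label{CP2}
There is $\kappa=\kappa(\Omega)>0$ with the following property. Let $s_-<s_+$ be continuous functions such that
\[
\mathcal Q:=\{(s,t):t_1\le t\le t_2,\ s_-(t)\le s\le s_+(t)\}\subset(0,|\Omega|/2)\times(0,\Tm).
\]
Suppose that $\varphi\in C^{2,1}(\mathcal Q)$ satisfies
\[
\varphi_t-\kappa s^{2-\frac2d}\varphi_{ss}-V\varphi_s>0\quad\text{in }\mathcal Q,
\]
and that $U\le\varphi$ for $t=t_1$ and for $s=s_\pm(t)$. Then $U\le\varphi$ in $\mathcal Q$.
\end{lemma}

\begin{proof}
By the relative isoperimetric inequality we can choose $\kappa$ such that every $E\subset\Omega$ with $|E|\le|\Omega|/2$ has perimeter at least $\sqrt\kappa\,|E|^{1-1/d}$ in $\Omega$.

Suppose that the conclusion fails. After adding a positive constant to $\varphi$, we find $(s_0,t_0)$ off the parabolic boundary such that $U\le\varphi$ for $t\le t_0$, with equality at $(s_0,t_0)$. From now on all functions are evaluated at $t_0$. The function $u^*$ is continuous because $\Omega$ is connected. Hence $\ell:=u^*(s_0)=\varphi_s(s_0)$.

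Take $E$ with $\{u>\ell\}\subset E\subset\{u\ge\ell\}$ and $|E|=s_0$. We have $\int_Eu(x,t)\,dx\le\varphi(s_0,t)$ for $t\le t_0$ close to $t_0$, with equality at $t_0$. Thus $\varphi_t(s_0)\le\int_Eu_t\,dx$. Both $\nabla u$ and $\Delta u$ vanish a.e.\ on each level set of $u$. It follows that $J(\lambda):=-\int_{\{u>\lambda\}}\Delta u\,dx$ is continuous, and that
\[
\int_E\nabla\cdot\big((u-\ell)\nabla v\big)dx=\int_\Omega\nabla\cdot\big((u-\ell)_+\nabla v\big)dx=0 .
\]
Consequently
\[
\varphi_t(s_0)\le-J(\ell)-\ell\int_E\Delta v\,dx\le-J(\ell)+V(s_0)\varphi_s(s_0).
\]
To reach a contradiction it remains to show that
\begin{equation}\label{J}
J(\ell)\ge-\kappa s_0^{2-\frac2d}\varphi_{ss}(s_0).
\end{equation}

For $\lambda_1<\lambda_2$, Fubini's theorem and the Neumann condition give
\[
\int_{\lambda_1}^{\lambda_2}J\,d\lambda=\int_{\{\lambda_1<u<\lambda_2\}}|\nabla u|^2dx .
\]
Thus $J\ge0$, and we may assume $\varphi_{ss}(s_0)<0$. Let $\lambda_1=u^*(s_0+\eta)$ and $\lambda_2=u^*(s_0-\eta)$. Comparing the second differences of $U$ and $\varphi$ at $s_0$, we find
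\[
\limsup_{\eta\to0}\frac{\lambda_2-\lambda_1}{2\eta}\ge-\varphi_{ss}(s_0).
\]
The set $\{\lambda_1<u<\lambda_2\}$ has measure at most $2\eta$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
\kappa(s_0-\eta)^{2-\frac2d}(\lambda_2-\lambda_1)^2
\le\Big(\int_{\{\lambda_1<u<\lambda_2\}}|\nabla u|\,dx\Big)^2
\le2\eta\int_{\lambda_1}^{\lambda_2}J\,d\lambda .
\]
Dividing by $2\eta(\lambda_2-\lambda_1)$ and letting $\eta\to0$ along a suitable sequence proves \eqref{J}.
\end{proof}

\section{Local-in-time solutions and estimates for the signal}\label{s:loc}

We record the standard facts on which the later sections rely.

\begin{proposition}\label{local}
For data \eqref{data}, problem \eqref{p} has a unique maximal classical solution with
\[
u,v\in C(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm))
\]
and $v\in L^\infty_{\rm loc}([0,\Tm);W^{1,q}(\Omega))$ for $d<q<\infty$. It satisfies $u>0$, $v\ge0$ and $\|u(t)\|_1=\|u_0\|_1$, and it is radial if $\Omega$ and the data are. If $\Tm<\infty$, then $\limsup_{t\to\Tm}\|u(t)\|_\infty=\infty$.
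\end{proposition}

For $f\in C^1([0,\infty))$ this is the usual contraction argument; see \cite{HW,LT}. The behaviour of $f$ at zero causes no difficulty. As long as $u$ is bounded, parabolic H\"older and Schauder estimates bound $\Delta v$ away from $t=0$. The maximum principle then keeps $u$ away from zero on bounded time intervals.

Let $\mathcal A=-\Delta+1$ with the Neumann condition. Then
\begin{equation}\label{duh}
v(t)=e^{-t\mathcal A/\tau}v_0+\mathcal D[f(u)](t),\qquad
\mathcal D[g](t):=\frac1\tau\int_0^te^{-(t-\sigma)\mathcal A/\tau}g(\sigma)\,d\sigma .
\end{equation}
The Neumann heat kernel is bounded by $C(1+t^{-d/2})e^{-|x-y|^2/(Ct)}$ \cite{D}. For $1\le p\le q\le\infty$ and $t>0$ we have \cite{L,W10a}
\begin{align}
\|\Delta e^{-t\mathcal A}\phi\|_\infty&\le Ct^{-1-\frac d{2p}}\|\phi\|_p,\label{sg1}\\
\|\nabla e^{t\Delta}\phi\|_q&\le Ct^{-\frac12-\frac d2(\frac1p-\frac1q)}\|\phi\|_p .\label{sg2}
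\end{align}
For $1<p<\infty$, maximal regularity \cite{HP} gives, with $C$ independent of $T$,
\begin{equation}\label{mr}
\int_0^T\|\Delta\mathcal D[g](t)\|_p^2\,dt\le C\int_0^T\|g(t)\|_p^2\,dt .
\end{equation}

For radial solutions, conservation of mass bounds the signal away from the origin.

\begin{lemma}\label{vbound}
Under the assumptions of Theorem~\ref{th:1}, put $\beta:=d\alpha-2>0$. There is $C=C(d,L,\alpha,K,M)$ such that every radial solution with \eqref{M} satisfies
\[
v(r,t)\le Cr^{-\beta}\quad\text{for }0<r\le L,\ 0\le t<\Tm .
\]
\end{lemma}

\begin{proof}
Let $|x|=r$. Since $|x-y|\ge\frac r2\big|\frac x{|x|}-\frac y{|y|}\big|$, the mean of $e^{-|x-y|^2/(C\sigma)}$ over any sphere $\{|y|=\rho\}$ is at most $C\min\{1,(\sqrt\sigma/r)^{d-1}\}$. As $u$ is radial, it follows that
\[
(e^{\sigma\Delta}u(t))(x)\le CM\big(1+\sigma^{-\frac12}(\sqrt\sigma+r)^{1-d}\big).
\]
Jensen's inequality gives $e^{\sigma\Delta}(u^\alpha)\le(e^{\sigma\Delta}u)^\alpha$. Hence \eqref{duh} and \eqref{f1} imply
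\[
v(r,t)\le C+C\int_0^\infty\sigma^{-\frac\alpha2}(\sqrt\sigma+r)^{-(d-1)\alpha}d\sigma\le C+Cr^{2-d\alpha}.
\]
The integral converges because $2/d<\alpha<1$. Since $r\le L$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{s:th1}

We now construct a barrier for Lemma~\ref{CP1} which becomes singular in finite time. In this section, constants depend only on $d,L,\tau,\alpha,k,K,m$ and $M$. Put
\[
\omega_*:=1+\frac{\alpha(d-1-\beta)}{2-\alpha}=2+\frac{\beta(1-\alpha)}{2-\alpha}=\beta+2-\frac\beta{2-\alpha}.
\]
The inequality $\alpha<6/(d+2)$ is equivalent to $\beta<2(2-\alpha)$. Thus \eqref{range} gives
\[
\max\{2,\beta\}<\omega_*<\beta+2 .
\]
Fix $\eps\in(0,1)$ so small that
\begin{equation}\label{omega}
\omega:=\omega_*-4\eps\ge\max\{2,\beta\}+4\eps .
\end{equation}
Then $\gamma:=\omega-\beta-2\eps$ satisfies $0<\gamma<2-6\eps$. For $0<R_0<\min\{1,L\}$ define
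\[
T_0:=R_0^\gamma/\gamma,\qquad R(t):=(R_0^\gamma-\gamma t)^{1/\gamma}\quad\text{for }0\le t<T_0,
\]
so that $R'=-R^{1-\gamma}$. With $\mu_*:=m/(2\sigma_d)$ we set
\[
\Lambda:=R^{-\beta-2\eps},\qquad\mu:=\mu_*+R^\eps,\qquad A:=R^{-\omega-\eps}.
\]
These choices give
\begin{equation}\label{der}
\Lambda'=(\beta+2\eps)R^{-\omega},\qquad-\Lambda\mu'=\eps R^{\eps-\omega}.
\end{equation}
Finally, define $z$ by
\[
z_r=\frac{Ar}d\Big(\min\Big\{1,\frac{R^d}{r^d}\Big\}-\frac{R^d}{L^d}\Big),\qquad z(L,t)=0 .
\]
Then $z_r(L,t)=0$ and
\begin{equation}\label{z1}
\Delta z=A\Big(\mathbf 1_{\{r<R\}}-\frac{R^d}{L^d}\Big),\qquad0\le z_r\le AR\min\Big\{1,\frac{R^{d-1}}{r^{d-1}}\Big\}.
\end{equation}
Also $|z_{rt}|\le CR^{-\gamma}Ar\min\{1,(R/r)^d\}$. Integrating in $r$ and using $d\ge3$, we get
\begin{equation}\label{z2}
-CAR^2\le z\le0,\qquad|z_t|\le CAR^{2-\gamma}.
\end{equation}
Let $W,P,G_1,G_2$ be as in Lemma~\ref{CP1}, and put $I(t):=\int_\Omega e^{-aW}dx$ for $t<\min\{T_0,\Tm\}$.

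The next estimate uses the fact that sublinear production is comparatively strong at low densities.

\begin{lemma}\label{G1}
If $R_0$ is sufficiently small, then $G_1\ge-CR^{-2}$ in $\Omega$, with $C$ independent of $R_0$.
\end{lemma}

\begin{proof}
Let $Q(r):=(\Lambda r^{d-1})^{-\alpha/(2-\alpha)}$, so that $u^\alpha=P^\alpha Q^{2-\alpha}$. If $P\ge Q$, then $P^2\ge PQ$. If $P\le Q$, then $u^\alpha\ge PQ$ because $\alpha<1$. By \eqref{f1},
\begin{equation}\label{young}
\frac a2P^2+\frac1\tau f(u)\ge c_0PQ-\frac K\tau,\qquad c_0:=\min\Big\{\frac a2,\frac k\tau\Big\}.
\end{equation}
The definition of $\omega_*$ gives
\[
Q(R)=R^{1-\omega_*+\frac{2\eps\alpha}{2-\alpha}}\ge R^{1-\omega-2\eps}.
\]
Hence $AR\le R^\eps Q(R)$ and, as $\omega\ge2$, also $R^{-1}\le R^\eps Q(R)$. The exponent $(d-1)\alpha/(2-\alpha)$ lies between $1$ and $d-1$, since $2/d<\alpha<1$. Together with \eqref{z1}, this shows that
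\[
z_r\le R^\eps Q(r)\quad\text{for }0<r\le L,\qquad\frac1r\le R^\eps Q(r)\quad\text{for }0<r\le R .
\]
Let $(2d-1)R_0^\eps\le c_0$. For $r\le R$, \eqref{young} then yields $G_1\ge-K/\tau$. For $r\ge R$ it yields
\[
G_1\ge\frac a2P^2-\frac{2(d-1)}RP-\frac K\tau\ge-\frac{2(d-1)^2}{aR^2}-\frac K\tau .\qedhere
\]
\end{proof}

A bound for $I$ confines a definite amount of mass to $B_{R(t)}$. This confinement in turn controls the growth of $I$.

\begin{lemma}\label{Ibound}
Let $R_0$ be sufficiently small. At each time $t\in(0,\min\{T_0,\Tm\})$ with $I(t)\le4|\Omega|$ we have
\[
X(R(t),t)\ge\mu_*\qquad\text{and}\qquad I'(t)\le|\Omega|/\tau .
\]
\end{lemma}

\begin{proof}
The constants below do not depend on $R_0$. Since $\omega+\eps<\beta+2$, we have $AR^2\le R^{-\beta}$. By Lemma~\ref{vbound}, \eqref{z2} and the monotonicity of $X$,
\[
W\le CR^{-\beta}+\Lambda(X(R,t)-\mu)\quad\text{for }R/2\le r\le R .
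\]
Restricting the integral $I$ to this annulus and taking logarithms, we find
\[
\Lambda(\mu-X(R,t))\le CR^{-\beta}+\frac1a\log\frac{4|\Omega|}{|B_R\setminus B_{R/2}|}\le CR^{-\beta}.
\]
Therefore
\begin{equation}\label{conf}
X(r,t)\ge\mu-CR^{2\eps}=\mu_*+R^\eps-CR^{2\eps}\quad\text{for }r\ge R .
\end{equation}
This gives the first assertion when $R_0$ is small.

We turn to $G_2$. For $r<R$ and small $R_0$, \eqref{der} gives
\[
\frac A\tau+\Lambda'(X-\mu)\ge\frac1\tau R^{-\omega-\eps}-CR^{-\omega}\ge0 .
\]
For $r\ge R$, \eqref{der} and \eqref{conf} give $\Lambda'(X-\mu)\ge-CR^{2\eps-\omega}$. Moreover, $z\le0$ and $X\ge0$ imply $v\le W+\Lambda\mu$. Combining these bounds with \eqref{der}--\eqref{z2} and Lemma~\ref{G1}, we obtain
\[
G_1+G_2\ge-\frac W\tau+\eps R^{\eps-\omega}-C\big(R^{2\eps-\omega}+R^{-2}+\Lambda+AR^d+AR^{2-\gamma}\big)
\]
a.e.\ in $\Omega$. Each term in the last bracket is at most $R^{2\eps-\omega}$. For $R^{-2}$ and $\Lambda$ this follows from \eqref{omega}, and for the last two terms from $d\ge3\eps$ and $2-\gamma\ge3\eps$. Thus $G_1+G_2\ge-W/\tau$ if $R_0$ is small. Lemma~\ref{CP1} now gives
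\[
I'(t)\le\frac1\tau\int_\Omega aWe^{-aW}dx\le\frac{|\Omega|}\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Fix $R_0$ so small that Lemma~\ref{Ibound} applies, $R_0^\eps\le\mu_*$, and $T_0\le\min\{T,\tau\}$. Then choose $\rho\in(0,L)$ such that
\[
|B_\rho|\,e^{2a\mu_*\Lambda(0)}\le|\Omega| .
\]
Since $v_0\ge0\ge z$ and $\mu(0)\le2\mu_*$, we have $W(r,0)\ge\Lambda(0)(X(r,0)-2\mu_*)$. The concentration hypothesis gives $X(r,0)\ge2\mu_*$ for $r\ge\rho$. Hence $I(0)\le2|\Omega|$.

By Lemma~\ref{Ibound} and continuity,
\[
I(t)\le2|\Omega|+t|\Omega|/\tau\le3|\Omega|\quad\text{for all }t<\min\{T_0,\Tm\}.
\]
For these $t$ we therefore have $X(R(t),t)\ge\mu_*$, and so
\[
\|u(t)\|_\infty\ge d\mu_*R(t)^{-d}.
\]
As $R(t)\to0$ for $t\to T_0$, this excludes $\Tm>T_0$. Proposition~\ref{local} completes the proof.
\end{proof}

\section{Decay of the mass function at the critical exponent}\label{s:mass}

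Here we work under the assumptions of Theorem~\ref{th:2}. Conservation of mass and \eqref{f2} give
\begin{equation}\label{gd2}
\|f(u(t))\|_{d/2}\le C\quad\text{for all }t<\Tm .
\end{equation}
We show that small sets carry little mass. Let $h(t):=(1+1/t)^{d/2}$.

\begin{proposition}\label{decay}
There are $\theta\in(0,1)$ and $N>0$, depending only on $\Omega,\tau,K$ and $M$, such that
\[
U(s,t)\le M\big(Nsh(t)\big)^\theta\quad\text{for }0<s\le|\Omega|,\ 0<t<\Tm .
\]
\end{proposition}

We argue by contradiction throughout this section. Suppose that for each $j\ge2$ some solution $(u_j,v_j)$ with \eqref{M} violates the estimate for $\theta=\theta_j:=1/j$ and $N=j$. Denote its mass functions by $U^j$ and $V^j$.

Since $U^j\le\min\{M,s\|u_j(t)\|_\infty\}$, the ratio of $U^j$ to the barrier tends to zero as $s\to0$ or $t\to0$, uniformly on bounded time intervals ending before $\Tm$. Hence there is a first touching point $(s_j,t_j)$ with $s_j,t_j>0$. Put $m_j:=U^j(s_j,t_j)\in(0,M]$ and $r_j:=s_j^{1/d}$. From $js_jh(t_j)\le1$ we obtain
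\begin{equation}\label{rj}
r_j\to0,\qquad r_j^2/t_j\to0 .
\end{equation}
We rescale by setting
\[
U_j(s,t):=\frac{U^j(s_js,\,t_j+r_j^2t)}{m_j},\qquad V_j(s,t):=r_j^{2-d}\,V^j(s_js,\,t_j+r_j^2t).
\]
These functions are defined on any given compact subset of $(0,\infty)\times(-\infty,0]$ once $j$ is large. There Lemma~\ref{CP2} applies to $U_j$ with the operator
\[
\mathcal P_j\varphi:=\varphi_t-\kappa s^{2-\frac2d}\varphi_{ss}-V_j\varphi_s .
\]
By construction,
\begin{equation}\label{bj}
U_j(s,t)\le b_j(s,t):=\Big(s\,\frac{h(t_j+r_j^2t)}{h(t_j)}\Big)^{\theta_j},\qquad U_j(1,0)=b_j(1,0)=1 .
\end{equation}
Because $|h'(t)|\le\frac d{2t}h(t)$, \eqref{rj} shows that $b_j\to1$ and $\theta_j^{-1}\partial_tb_j\to0$ locally uniformly. Finally, $Y_j(t):=V_j(2,t)$ is continuous, and $0\le V_j(s,t)\le Y_j(t)$ for $s\le2$.

The first lemma describes how the mass function of the density controls that of the signal.

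\begin{lemma}\label{Y}
The following two assertions hold.
\begin{enumerate}
\item[\rm(i)] For each $T\ge1$ we have $\limsup_{j\to\infty}\|Y_j\|_{L^2(-T,0)}<\infty$.
\item[\rm(ii)] If $U_j(s,t)\to1$ for all $s>0$ and $t<0$, then $\|Y_j\|_{L^2(-1,0)}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T\ge1$, and let $j$ be so large that $t_j':=t_j-2Tr_j^2>0$. Suppose that $f(u_j)=g_1+g_2$ on the time interval $(t_j',t_j)$, and extend $g_1,g_2$ by zero to earlier times. By \eqref{duh}, \eqref{sg1} and \eqref{gd2}, at all times in $[t_j-Tr_j^2,t_j]$ we have
\[
\big\|\Delta\big(v_j-\mathcal D[g_1]-\mathcal D[g_2]\big)\big\|_\infty
\le\frac{CM}{Tr_j^2}+C\int_{Tr_j^2}^\infty\frac{d\sigma}{\sigma^2}\le\frac C{Tr_j^2}.
\]
This part contributes at most $C/T$ to $Y_j$. For the other two parts we use H\"older's inequality on sets of measure $2r_j^d$, followed by \eqref{mr}. For any $p_1,p_2\in(1,\infty)$ this gives
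\begin{equation}\label{key}
\|Y_j\|_{L^2(-T,0)}\le\frac C{\sqrt T}+C\sum_{i=1}^2\bigg(\int_{-2T}^0\Big(r_j^{2-\frac d{p_i}}\|g_i(t_j+r_j^2t)\|_{p_i}\Big)^2dt\bigg)^{\frac12},
\end{equation}
with $C$ independent of $j$ and $T$. Assertion (i) follows from \eqref{gd2} on taking $g_2=0$ and $p_1=d/2$.

To prove (ii), fix $\eta>0$ and put
\[
E_j(t):=\{x\in\Omega:u_j(x,t_j+r_j^2t)>\eta r_j^{-d}\}.
\]
Then $r_j^{-d}|E_j(t)|\le M/\eta$. By concavity, for all $s>0$ and $t<0$,
\[
r_j^du_j^*(s_js,\,t_j+r_j^2t)=m_j\partial_sU_j(s,t)\le\frac{2M}s\big(U_j(s,t)-U_j(s/2,t)\big)\to0 .
\]
Hence $r_j^{-d}|E_j(t)|\to0$ for every $t<0$.

Let $g_1$ and $g_2$ be the restrictions of $f(u_j)$ to $E_j(t)$ and to its complement. Since $d\ge3$, we can choose $p_1\in(1,d/2)$, and we take $p_2=d$. By \eqref{gd2} and \eqref{f2},
\begin{align*}
r_j^{2-\frac d{p_1}}\|g_1\|_{p_1}&\le C\big(r_j^{-d}|E_j(t)|\big)^{\frac1{p_1}-\frac2d},\\
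r_j\|g_2\|_d&\le\|g_2\|_{d/2}^{1/2}\big(r_j^2\|g_2\|_\infty\big)^{1/2}\le C\big(r_j+\eta^{1/d}\big).
\end{align*}
Dominated convergence in \eqref{key} yields
\[
\limsup_{j\to\infty}\|Y_j\|_{L^2(-1,0)}\le CT^{-1/2}+CT^{1/2}\eta^{1/d}.
\]
We let first $\eta\to0$ and then $T\to\infty$.
\end{proof}

Conversely, the bound in (i) forces the rescaled mass function to become flat.

\begin{lemma}\label{flat}
For all $s>0$ and $t<0$ we have $U_j(s,t)\to1$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{bj} and monotonicity in $s$, there are $s_*\in(0,1]$, $t_*<0$ and $\eta>0$ such that $U_j(s_*,t_*)\le1-\eta$ along a subsequence. Put $\delta:=s_*/4$, and let $\zeta$ be the affine function with $\zeta(t_*)=2\delta$ and $\zeta(0)=1$. On
\[
\mathcal Q:=\{t_*\le t\le0,\ |s-\zeta(t)|\le\delta\}\subset[\delta,2]\times[t_*,0]
\]
we define
\[
y:=1-\frac{(s-\zeta(t))^2}{\delta^2},\qquad\psi:=e^{-\Gamma_j(t)}y^2,\qquad\Gamma_j(t):=C_0\int_{t_*}^t(1+Y_j)^2d\sigma .
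\]
Since $(y^2)_{ss}=\delta^{-2}(8-12y)$, there are $c,C>0$, independent of $j$ and $C_0$, with
\[
e^{\Gamma_j}\mathcal P_j\psi\le-C_0(1+Y_j)^2y^2+C(1+Y_j)y-c\quad\text{in }\mathcal Q .
\]
We fix $C_0$ so large that the right-hand side is negative.

Let $S_j:=\max_{\mathcal Q}b_j\ge1$ and $\varphi:=S_j-\eta\psi$. Then $\mathcal P_j\varphi>0$. On the lateral boundary of $\mathcal Q$ we have $\varphi=S_j\ge U_j$. At $t=t_*$ we have $\varphi\ge1-\eta\ge U_j$, because $s\le s_*$ there. Lemma~\ref{CP2} gives
\[
1=U_j(1,0)\le S_j-\eta e^{-\Gamma_j(0)} .
\]
But $S_j\to1$, and $\Gamma_j(0)$ is bounded by Lemma~\ref{Y}\,(i). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
By Lemma~\ref{flat} and Lemma~\ref{Y}\,(ii), we have $\int_{-1}^0Y_j\,dt\to0$. On $\mathcal Q:=[\frac12,\frac32]\times[-1,0]$ and for large $j$,
\[
\theta_j^{-1}\mathcal P_jb_j=\theta_j^{-1}\partial_tb_j+\kappa(1-\theta_j)s^{-\frac2d}b_j-\frac{V_jb_j}s\ge\frac\kappa4-3Y_j .
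\]
Let $\delta:=\min\{1,\kappa\}/30$ and
\[
\psi(s,t):=\delta\Big((s-1)^2-\frac{t+1}4\Big)+4\int_{-1}^tY_j\,d\sigma .
\]
This function is nonnegative on the parabolic boundary of $\mathcal Q$, and
\[
\mathcal P_j\psi\ge-\frac\delta4-\frac92\delta\kappa+(4-\delta)Y_j>-\frac\kappa4+3Y_j .
\]
Thus Lemma~\ref{CP2} applies to $\varphi=b_j+\theta_j\psi$. At the point $(1,0)$ it gives
\[
0\le\psi(1,0)=-\frac\delta4+4\int_{-1}^0Y_j\,dt,
\]
which is false for large $j$.
\end{proof}

\section{Proof of Theorem~\ref{th:2} and Theorem~\ref{th:3}}\label{s:th2}

Proposition~\ref{decay} bounds a subcritical norm of $u$. Semigroup estimates turn this into a bound in $L^\infty$.

\begin{proof}[Proof of Theorem~\ref{th:2}]
Write $\hat t:=\min\{t,1\}$, and fix $p\in(1,2)$ with $p(1-\theta)<1$. Proposition~\ref{decay} gives
\[
u^*(s,t)\le\frac{U(s,t)}s\le\frac Cs\min\{1,(sh(t))^\theta\}.
\]
Integrating the $p$-th power, we get $\|u(t)\|_p^p\le Ch(t)^{p-1}$. Hence
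\begin{equation}\label{sub}
\|f(u(t))\|_{pd/2}\le C\,\hat t^{\,-1+\frac1p}.
\end{equation}
Choose $q>d$ with $\frac d{2q}>\frac1p-\frac12$. Then $q>pd/2$. By \eqref{sg2} and \eqref{sub},
\[
\|\nabla\mathcal D[f(u)](t)\|_q\le C\int_0^te^{-\frac{t-\sigma}\tau}(t-\sigma)^{-\frac12-\frac1p+\frac d{2q}}\,\hat\sigma^{-1+\frac1p}\,d\sigma\le C\,\hat t^{\,-\frac12+\frac d{2q}} .
\]
Moreover, $\|\nabla e^{-t\mathcal A/\tau}v_0\|_\infty\le C\,\hat t^{\,-1/2}$.

For $\delta\in(0,\frac12]$ we use the representation
\[
u(t)=e^{\delta\hat t\Delta}u(t-\delta\hat t)-\int_{t-\delta\hat t}^te^{(t-\sigma)\Delta}\nabla\cdot(u\nabla v)(\sigma)\,d\sigma .
\]
We split $\nabla v$ according to \eqref{duh} and apply the dual form of \eqref{sg2} to each part. This yields
\[
\|u(t)\|_\infty\le C(\delta\hat t)^{-\frac d2}+C\big(\delta^{\frac12}+\delta^{\frac12-\frac d{2q}}\big)\sup_{t/2\le\sigma\le t}\|u(\sigma)\|_\infty .
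\]
For $T<\Tm$, the number $H:=\sup_{0<t\le T}\hat t^{\,d/2}\|u(t)\|_\infty$ is finite and satisfies
\[
H\le C\delta^{-\frac d2}+C\delta^{\frac12-\frac d{2q}}H .
\]
Taking $\delta$ small, we obtain $H\le C$ with $C$ independent of $T$. Proposition~\ref{local} now gives $\Tm=\infty$, and the estimate follows.
\end{proof}

\begin{remark}\label{rem:ell}
Suppose that the second equation is \eqref{JL}, or that $\tau=0$. Lemma~\ref{CP2} is unchanged, since it uses only the first equation. We now have $(-\Delta v)_+\le f(u)$, so \eqref{key} follows from H\"older's inequality alone. Finally, \eqref{sub} and elliptic regularity give $\|\nabla v(t)\|_q\le C\hat t^{\,-1/2+d/(2q)}$ for $q=pd/(2-p)>d$. Hence Theorem~\ref{th:2} also holds for these parabolic-elliptic systems.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:3}]
(i) If $\alpha\le2/d$, Theorem~\ref{th:2} applies. If $\alpha>2/d$, choose $\alpha'\le\alpha$ in the range \eqref{range}. Then $f(\xi)=K\xi^{\alpha'}$ satisfies the growth condition, and Theorem~\ref{th:1} gives finite time blow-up.

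(ii) For $d\in\{3,4\}$ we have $6/(d+2)\ge1$, so the range \eqref{range} is $2/d<\alpha<1$. The assertion follows from Theorem~\ref{th:1} and Theorem~\ref{th:2}.

(iii) Let $n$ be the least integer greater than $2/\alpha$. Then $3\le n\le d$ and
\[
\frac2n<\alpha\le\frac2{n-1}<\frac6{n+2}.
\]
Theorem~\ref{th:1} provides a solution which blows up in finite time in a ball $B\subset\R^n$. If $n<d$, we regard it as a solution in $B\times(0,1)^{d-n}$ which does not depend on the last $d-n$ variables.
\end{proof}

\end{document}
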